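# The order $m^2$ correction to the sine formula in softly broken $\mathcal N=2$ $SU(N)$ gauge theory, through one loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the tensions of the confining strings of softly broken $\mathcal N=2$ $SU(N)$ Yang–Mills theory at second order in the adjoint mass $m$, including one-loop fluctuations around the vortex. The classical problem, previously treated numerically, is solved in closed form, and the published coefficient is corrected. The one-loop term reduces to a determinant, which we evaluate exactly in terms of one variational constant of the BPS vortex. With $s_k=\sin(\pi k/N)$,

$$T_k=8\sqrt2\,\pi|m|\Lambda s_k-\frac{2\pi^3|m|^2}{N^2L_k}\left[1+O(L_k^{-2})\right],\qquad L_k-\ln L_k=\ln\frac{\kappa N^2s_k^5\Lambda}{|m|},$$

where $0.318<\kappa<0.319$.

---

**1.** The ratios of the tensions of strings of different $N$-ality are among the few quantitative features of confinement which can be calculated in a four-dimensional theory. In $\mathcal N=2$ $SU(N)$ Yang–Mills theory perturbed by $m\,\mathrm{Tr}\,\Phi^2$, Douglas and Shenker [1] obtained

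$$\frac{T_k}{T_1}=\frac{s_k}{s_1},\qquad s_k\equiv\sin\frac{\pi k}{N},\tag{1}$$

at lowest order in $m$. The same formula appears in MQCD [2]. At this order the strings are BPS vortices of the dual $U(1)^{N-1}$ theory, even when the mixing of the $U(1)$ factors is included [3].

At the next order they are no longer BPS. For $SU(2)$, Hou [4] and Vainshtein and Yung [5] showed that the superconductor becomes of type I, and Hou estimated the shift of the tension numerically. Auzzi and Konishi [6] extended this to $SU(N)$ and obtained

$$\delta T_k=-C\,e_k^2\,\frac{|m|^2}{N^2},\qquad C=6.04,\qquad e_k^2\simeq\frac{16\pi^2}{\ln(\Lambda s_k/|m|N^2)},\tag{2}$$

which shows that Eq. (1) is not universal. Later studies of such non-BPS terms gave classical estimates [7] or numerical solutions [8]. Loop calculations for supersymmetric vortices have concentrated on the BPS case [9]. As far as we know, neither an analytic value of $C$ nor the quantum correction to Eq. (2) has been found.

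The quantum correction matters because the dual coupling is only logarithmically small. With $L\sim\ln(\Lambda/|m|)$, Eq. (2) is a term of order $m^2/L$. The scale in its logarithm is undetermined until all terms of order $m^2/L^2$ are known.

Below we determine both orders completely. We first solve the classical problem for any winding number and find $C=\pi/4$. We then show that, in perturbation theory, the correction is the second derivative of a worldsheet Kähler potential with respect to the inverse gauge coupling, and we compute this potential at one loop. Throughout, $N$ is fixed and $|m|/\Lambda\to0$.

**2.** We use the conventions of [1, 6, 10], in which $U=\sum_i\phi_i^2$ and the confining vacuum is at $\phi_i=2\Lambda\cos[\pi(i-\frac12)/N]$, with $\Lambda>0$. The periods near this point are known for all $N$ [10]:

$$a_k=-\frac{2N\Lambda}{\pi}s_k+\frac{i}{2\pi}a_{Dk}\Big(1-\ln\frac{-ia_{Dk}}{\Lambda}\Big)+\frac{i}{2\pi}\sum_l\lambda_{kl}\,a_{Dl}+O(a_D^2),\tag{3}$$

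$$\lambda_{kk}=\ln(16Ns_k^3),\qquad \lambda_{kl}=\ln\frac{\sin^2[(k+l)\pi/2N]}{\sin^2[(k-l)\pi/2N]}\quad(k\ne l).$$

Let $\tau_{kl}=\partial a_k/\partial a_{Dl}$. The renormalization group relation [11, 10] states that $\partial U/\partial a_{Dk}$ is a fixed multiple of

$$\sum_l\tau_{kl}a_{Dl}-a_k=\frac{2N\Lambda}{\pi}s_k-\frac{i}{2\pi}a_{Dk}+O(a_D^2).$$

The multiple is fixed by the value $-4i\Lambda s_k$ at $a_D=0$ [1]. Hence

$$U=U_0-4i\Lambda\sum_ks_k\,a_{Dk}-\frac1{2N}\sum_ka_{Dk}^2+O(a_D^3).\tag{4}$$

The quadratic term, checked in [6] up to $N=50$, thus follows for every $N$ from known results.

The low-energy theory has canonically normalized monopoles of unit charge, superpotential $\sqrt2\sum_kA_{Dk}M_k\tilde M_k+mU$, and gauge kinetic term $-\frac14t_{kl}F^k_{\mu\nu}F^{l\,\mu\nu}$. We regulate it by Pauli–Villars hypermultiplets of mass $M_0$. On the Coulomb branch a monopole loop adds $(4\pi^2)^{-1}\ln(M_0/\sqrt2|a_{Dk}|)$ to $t_{kk}$, and the sum must equal $\mathrm{Im}\,\tau_{kk}/2\pi$. Therefore

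$$t_{kk}=\frac1{4\pi^2}\ln\frac{16\sqrt2\,Ns_k^3\Lambda}{M_0},\qquad t_{kl}=\frac{\lambda_{kl}}{4\pi^2}\quad(k\neq l).\tag{5}$$

Put $\sigma_k=\sqrt2a_{Dk}$ and absorb the phases into the fields. The energy density of a straight string, with the auxiliary $SU(2)_R$ triplets $\vec D_k$ kept, is

$$\begin{aligned}\mathcal E={}&\tfrac12t_{kl}\big(B_kB_l+\nabla\bar\sigma_k\!\cdot\!\nabla\sigma_l-\vec D_k\!\cdot\!\vec D_l\big)+\sum_k\Big[|\mathcal DM_k|^2+|\mathcal D\tilde M_k|^2+|\sigma_k|^2\big(|M_k|^2+|\tilde M_k|^2\big)\\&+D_k^3\big(|M_k|^2-|\tilde M_k|^2\big)+\mathrm{Re}\big\{(D_k^1+iD_k^2)(2M_k\tilde M_k-\xi_k+\eta\sigma_k)\big\}\Big],\end{aligned}\tag{6}$$

where $B_k=F^k_{12}$ and

$$\xi_k=4\sqrt2\,|m|\Lambda s_k,\qquad\eta=|m|/N.\tag{7}$$

For $\eta=0$ the theory has $\mathcal N=2$ supersymmetry, with Fayet–Iliopoulos (FI) terms in direction 1 [2, 5].

**3.** We begin with the classical problem. At $\eta=0$ the axially symmetric vortex with windings $n_k\ge0$ has $\sigma_k=0$, $M_k=\tilde M_k^*=\varphi_k/\sqrt2$, and tension $2\pi\sum_kn_k\xi_k$. In terms of $\chi_k(r)=n_k-rA^k_\theta$, which falls from $n_k$ to $0$, its equations are

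$$r|\varphi_k|'=\chi_k|\varphi_k|,\qquad B_k=-\frac{\chi_k'}{r}=-D_k^1,\qquad t_{kl}B_l=\xi_k-|\varphi_k|^2.\tag{8}$$

At first order in $\eta$ only $\mathrm{Re}\,\sigma_k$ is sourced. The other fields change at order $\eta^2$, which affects the energy at order $\eta^4$. So at order $\eta^2$

$$\delta T=\min_\sigma\int d^2x\,\Big[\tfrac12\sigma_k\mathcal H_{kl}\sigma_l-\eta\,\sigma_kB_k\Big],\qquad\mathcal H_{kl}=-t_{kl}\nabla^2+2|\varphi_k|^2\delta_{kl}.\tag{9}$$

Now Eq. (8) gives $-\nabla^2\chi_l=2B_l+rB_l'$ and $t_{kl}\,rB_l'=-2|\varphi_k|^2\chi_k$. It also makes $r(\chi_kB_l+\chi_lB_k)$ a total derivative. Therefore

$$\mathcal H_{kl}\chi_l=2t_{kl}B_l,\qquad\int d^2x\,(\chi_kB_l+\chi_lB_k)=2\pi n_kn_l.\tag{10}$$

For diagonal $t$ and winding $n$ in a single factor, with $e_k^2=1/t_{kk}$, the positive operator $\mathcal H$ is thereby inverted on the source:

$$\sigma_k=\tfrac12e_k^2\eta\,\chi_k,\qquad\delta T=-\frac\pi4\,e_k^2\eta^2n^2.\tag{11}$$

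Thus $C=\pi/4$, and the classical binding energy of $n$ coincident strings is $\frac\pi4e_k^2\eta^2n(n-1)$ per unit length. Closed expressions for the adjoint field in terms of BPS profiles are known in other settings, for instance [12].

The value in Eq. (2) was taken from [4], where $e=1$ and the perturbation is $\eta_HA^2$, so that $\eta=2\eta_H$. Equation (17) of [4] is solved by $a=\eta_H\chi/\sqrt2$. Its Eq. (19) then gives $-\pi\eta_H^2$, in agreement with Eq. (11), rather than the quoted $-6.04\,\eta_H^2$.

For an arbitrary matrix $t$, the choice $\sigma_k=c\chi_k$ in Eq. (9) gives $\pi(c^2\,n\!\cdot\!t\!\cdot\!n-c\,\eta\,n\!\cdot\!n)$. Minimizing over $c$, we obtain

$$\delta T\le-\frac\pi4\,\eta^2\,\frac{(n\cdot n)^2}{n\cdot t\cdot n}.\tag{12}$$

Classically, then, mixing of any strength can only increase the magnitude of the correction for the $k$-th string.

**4.** We turn to the quantum theory. For the moment we keep one $U(1)$ factor, with $t=1/e^2$, photon mass $m_\gamma^2=2\xi/t$, and unit winding.

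The perturbation in Eq. (6) has the form $\vec y\cdot\vec O+\mathrm{c.c.}$, where $\vec O=\sigma\vec D+(\text{gaugino bilinear})$ and $\vec y=\frac\eta2(1,i,0)$. Decompose $\vec y$ into a component $y_0=\eta/2$ along the FI term and two null components $y_\pm$ orthogonal to it.

Two symmetries restrict the energy. The vortex is invariant under $SU(2)_R$ rotations about the FI direction, up to a gauge transformation. It is also invariant under the $U(1)_r$ which rotates $\sigma$; the anomaly of $U(1)_r$ only shifts the Abelian $\theta$ angle, which has no effect here. Hence there is no term linear in $\vec y$, and at second order

$$\delta T=c_0|y_0|^2+c_+|y_+|^2+c_-|y_-|^2.$$

The coefficients $c_\pm$ vanish. Indeed, $y_+$ or $y_-$ alone is a quadratic superpotential for an $\mathcal N=1$ subalgebra with respect to which $\xi$ is a $D$-term. The string then preserves $(0,2)$ supersymmetry [13], and its tension is the central charge $2\pi\xi$. The parameter $\xi$ is not renormalized, since the charges sum to zero. Spontaneous breaking of the remaining supersymmetry could contribute at this order only through a term linear in $y_\pm$ for the auxiliary field of the translational multiplet, and $U(1)_r$ forbids it.

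To find $c_0$ we write the $\mathcal N=2$ theory in the $(2,2)$ superspace preserved by the vortex, treating $x^1,x^2$ as labels. This is the construction of [14] reduced to two dimensions. Let $\bar\partial=\frac12(\partial_1+i\partial_2)$. The fields are a vector superfield $V$ with field strength $\Sigma$, a chiral superfield $X=\frac i2(A_1+iA_2)+\dots$, and the rotated hypermultiplet $Q,\tilde Q$. The $D$-term and the superpotential are

$$\mathcal K=\int d^2x\Big[-\tfrac t2\bar\Sigma\Sigma+t\big(2|\bar\partial V+X|^2-|\bar\partial V|^2\big)+\bar Qe^VQ+\bar{\tilde Q}e^{-V}\tilde Q-\xi V\Big],\qquad\mathcal W=2\int d^2x\,\tilde Q(\bar\partial-X)Q.\tag{13}$$

They reproduce the four-dimensional action apart from the topological term $\xi\int d^2x\,B=2\pi\xi$.

Let $\vartheta\propto\theta^+\bar\theta^-$ be normalized so that the $\vartheta\bar\vartheta$ component of $\mathcal K$ is its contribution to the energy. Then

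$$V\supset\bar\vartheta\sigma+\vartheta\bar\sigma+\vartheta\bar\vartheta D',\qquad\Sigma\supset\sigma+\vartheta(D'-iF_{03}),\qquad D'=D^1+B.$$

Equation (13) remains gauge invariant if $t$ is promoted to the real part of a twisted chiral superfield. The reason is that its variation is $t$ times a chiral plus an antichiral superfield. Take

$$t\to t+\vartheta Y+\bar\vartheta\bar Y,$$

and add the twisted superpotential $-\frac14Y\Sigma^2$. The bosonic energy density changes by

$$Y\sigma\Big[B-\tfrac12(D'+iF_{03})-\tfrac12(D'-iF_{03})\Big]+\mathrm{c.c.}=-Y\sigma D^1+\mathrm{c.c.}\tag{14}$$

For $Y=-y_0$ this is the required perturbation.

The fermionic terms match as well. The operator $O^1$ is a Lorentz-scalar double supervariation of $\sigma^2$ and consists of two terms. The term built from the two preserved supercharges is the twisted $F$-term of $\Sigma^2$. The term built from the two broken ones is the operator whose twisted $F$-term is the gauge Lagrangian, so it is the one that multiplies $Y$.

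Now integrate out all massive modes in the vortex background. The result is a worldsheet $D$-term $K(t)$, besides the free translational multiplet. The coefficient of $\Sigma^2$ is a supersymmetric parameter with no $\vartheta$ component. It could enter the energy at second order only through a twisted superpotential, and hence in the holomorphic combination $Y^2$, which $U(1)_r$ excludes. Terms with more superderivatives are of higher order in $Y$. We conclude that, to all orders in $e^2$,

$$\delta T=\frac{\eta^2}{4}\,K''(t),\tag{15}$$

where the derivatives are taken at fixed $\xi$ and $M_0$.

At tree level $K$ is the value of $\mathcal K$ at its stationary point in $V$, as in the calculation of Kähler potentials on vortex moduli spaces [15]. Choose $X=\tilde Q=0$ and $Q\propto x^1+ix^2$, and write $|Q|^2e^V=\xi f^2$, so that $\chi=rf'/f$ and $rV'=2(\chi-1)$. On a large disc of radius $R$, dropping $t$-independent terms,

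$$K_0=2\pi t\,\big(\ln m_\gamma R+S\big),\tag{16}$$

where $S$ is the pure number

$$S=\min_f\left\{\lim_{R\to\infty}\Big[\int_0^R(1-\chi)^2\frac{dr}{r}-\ln R\Big]+\frac12\int_0^\infty\big(f^2-1-\ln f^2\big)\,r\,dr\right\}.\tag{17}$$

The functional is convex in $\ln f$, and its minimum is the BPS profile in units $m_\gamma=1$. Since $m_\gamma^2\propto1/t$, we get $K_0''=-\pi/t$. Equation (15) therefore reproduces Eq. (11) by an independent route.

**5.** For a theory with four supercharges, the one-loop Kähler potential in supersymmetric Landau gauge is [16]

$$K_1=\int\frac{d^dp}{(2\pi)^d}\,\frac{\Gamma(p)}{p^2},\qquad\Gamma=\mathrm{Tr}\ln Z-\mathrm{Tr}\ln H+\tfrac12\mathrm{Tr}\ln\Big(1+\frac{\mathcal M^\dagger\mathcal M}{p^2}\Big)-\mathrm{Tr}\ln\Big(1+\frac{\mathcal M_V^2}{p^2}\Big).\tag{18}$$

Here $Z$ and $H$ are the chiral and vector kinetic matrices, and $\mathcal M$ and $\mathcal M_V$ are the canonically normalized mass matrices. We need its dimensional reduction to $d=2$, with the traces running over functions of $x^1,x^2$ and with the vacuum contribution subtracted.

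From Eq. (13), the vector mass operator is

$$\Delta=-\nabla^2+m_\gamma^2f^2.$$

The superpotential pairs $\tilde Q$ with the fluctuations of $(Q,X)$. Each nonzero eigenvalue of $\mathcal M^\dagger\mathcal M$ therefore occurs twice, and these eigenvalues are the spectrum of

$$\tilde\Delta=-(\mathcal D_1+i\mathcal D_2)(\mathcal D_1-i\mathcal D_2)+m_\gamma^2f^2=-\mathcal D^2+B+m_\gamma^2f^2.$$

The separate traces in Eq. (18) diverge. However, the $p$ dependence of $\Gamma$ is given by a convergent trace, up to a constant:

$$p^2\frac{\partial\Gamma}{\partial p^2}=p^2\,\mathrm{Tr}\Big[\frac1{p^2+\tilde\Delta}-\frac1{p^2+\Delta}\Big]+\frac12.\tag{19}$$

This constant and the constant of integration are both fixed by the ultraviolet structure of $\mathcal N=2$ QED, whose only divergence is the single logarithm that renormalizes $t$.

First, $\Gamma$ must have a limit as $p\to\infty$. The first term of Eq. (19) tends to $-\frac1{4\pi}\int d^2x\,B=-\frac12$, which fixes the constant as written. Second, the limit must reproduce the shift $(8\pi^2)^{-1}\ln M_0^2$ of the coefficient of $\frac14\int d^2x\,(\nabla V)^2$. Hence

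$$\Gamma(\infty)=\frac1{8\pi}\int d^2x\,(\nabla V)^2=\ln m_\gamma R+\text{const}.$$

A gauge-dependent wave function term would be proportional to $e^2\int d^2x\,(|\varphi|^2-\xi)=-2\pi$, and would only change the constant.

The right side of Eq. (19) depends only on $p/m_\gamma$. Thus, up to $t$-independent terms,

$$\Gamma(p)=\ln m_\gamma+G(p/m_\gamma),\qquad G(\infty)=0.\tag{20}$$

The behaviour of $G$ at small argument is computed in Appendix A:

$$G(x)\to\ln x+\tfrac12-\ln2-S\qquad(x\to0).\tag{21}$$

Notice that $m_\gamma$ cancels from $\Gamma$ as $p\to0$, so the $t$-dependent part of $K_1$ is infrared finite. This had to happen, since the metric of the only massless multiplet is the tension $2\pi\xi$, which does not depend on $t$. It checks the normalization of $\Gamma(\infty)$.

The regulator contributes with the opposite sign and with $p^2\to p^2+M_0^2$. For $M_0\gg m_\gamma$ it simply cuts off the integral at $p=M_0$. With an infrared cutoff $p_0\to0$,

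$$\frac{\partial K_1}{\partial\ln m_\gamma^2}=\frac1{4\pi}\int_{p_0^2}^{M_0^2}\frac{dp^2}{p^2}\Big[\frac12-p^2\frac{\partial G}{\partial p^2}\Big]=\frac1{4\pi}\Big[\ln\frac{M_0}{2m_\gamma}+\frac12-S\Big].$$

Only the end-point values of $G$ are needed. Using $\partial\ln m_\gamma^2/\partial t=-1/t$ twice, we find

$$K''=-\frac\pi t+\frac1{4\pi t^2}\Big[\ln\frac{M_0}{2m_\gamma}-S\Big]+O(t^{-3}).\tag{22}$$

To this accuracy $K''=-\pi/t_{\rm eff}$, where

$$t_{\rm eff}=t+\frac1{4\pi^2}\Big[\ln\frac{M_0}{2m_\gamma}-S\Big].\tag{23}$$

By Eq. (5), $M_0$ cancels from $t_{\rm eff}$. The running of $t$ is one-loop exact, so this form also sums the large logarithms.

**6.** Before returning to $SU(N)$ we must check the terms left out. Counting $\xi\sim m\Lambda$ and $\eta\sim m$, the possible contributions of order $m^2$ are $\eta^2$, $\xi^2/\Lambda^2$ and $\eta\xi/\Lambda$.

(i) Two-loop corrections to Eq. (22) are of order $m^2/L^3$.

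(ii) The off-diagonal couplings $t_{kl}$ are of order one and leave the BPS tension unchanged. At first order in $t_{kl}$ the expectation value of the mixing term factorizes. It vanishes because $F^l_{\mu\nu}$, $\partial_\mu\sigma_l$, $\vec D_l$ and the gauginos have no expectation value in the vacuum of the factor $l$. The second order is smaller than Eq. (11) by $t_{kl}^2/t_{kk}t_{ll}$, so it is of order $m^2/L^3$.

(iii) Higher-dimensional operators which preserve $\mathcal N=2$ do not by themselves shift the tension of a BPS string. There is therefore no $\xi^2/\Lambda^2$ term. The first omitted operator which breaks $\mathcal N=2$ comes from the cubic term of Eq. (4), and its expectation value vanishes by $U(1)_r$.

(iv) There remains the interference of $\eta$ with the $\mathcal N=2$ operator of dimension five, namely the cubic term of the prepotential. This operator adds $\delta t_{kl}\sim\sigma/\Lambda$ to the kinetic matrix in Eq. (6). By power counting the effect is $e^4\eta\xi/\Lambda\sim m^2/L^2$, which is an order we keep. But the term linear in $\eta$ is

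$$\tfrac12\int d^2x\,\delta t_{kl}(\sigma)\,\big(B_kB_l-\vec D_k\!\cdot\!\vec D_l\big),$$

evaluated on the fields of Section 3, and it vanishes because $\vec D_k=(-B_k,0,0)$. Its loop corrections are of order $m^2/L^3$.

Now define $L_k=8\pi^2t_{\rm eff}$ for the $k$-th factor. Inside the logarithm of Eq. (23) we may set $m_\gamma^2=16\pi^2\xi_k/L_k$, since this changes $L_k$ only by $O(1/L_k)$. Equations (5), (7), (15) and (23) then give our result:

$$\boxed{\;T_k=8\sqrt2\,\pi|m|\Lambda s_k-\frac{2\pi^3|m|^2}{N^2L_k}\Big[1+O(L_k^{-2})\Big],\qquad L_k-\ln L_k=\ln\frac{\kappa N^2s_k^5\Lambda}{|m|}\;}\tag{24}$$

where $L_k$ is the large root. With the bounds on $S$ proved in Appendix B,

$$\kappa=\frac{\sqrt2}{\pi^2}\,e^{-2S},\qquad0.318<\kappa<0.319.\tag{25}$$

The tension ratios are

$$\frac{T_k}{T_1}=\frac{s_k}{s_1}\left\{1+\frac{\pi^2}{4\sqrt2}\,\frac{|m|}{N^2\Lambda}\Big[\frac1{s_1L_1}-\frac1{s_kL_k}+O(L^{-3})\Big]\right\}.\tag{26}$$

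They lie above the sine formula for $2\le k\le N-2$, and they respect $T_k=T_{N-k}$.

Some comments are in order. Equation (24) confirms the sign of the effect found in [6], and with it the non-universality of Eq. (1). The coefficient $C$ changes from $6.04$ to $\pi/4$. In addition, with the normalization of Eq. (6), the BPS term is twice the one printed in [6] and the leading coupling $8\pi^2/L$ is half of that in Eq. (2).

The terms of order $m^2/L^2$ are now fixed. They comprise the $\ln L_k$ term, the constant $\kappa$, and the factor $N^2s_k^5$ which replaces $s_k/N^2$ in the logarithm. The last of these comes from the threshold of [10]. The constant $\kappa$ requires the loop calculation in the vortex background.

The error estimate is not uniform in $N$. For $k=1$ the logarithm is large only when $|m|\ll\Lambda/N^3$, and the sum over $l$ in item (ii) grows with $N$. Nothing is claimed here about the transition to the regime $|m|\gtrsim\Lambda$.

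## Appendix A: Computation of (21)

Set $m_\gamma=1$. Then $rf'=\chi f$ and $B=-\chi'/r=\frac12(1-f^2)$, with $f\simeq f_0r$ near the origin. Define

$$g=\int_0^\infty\chi(1-\chi)\,\frac{dr}{r}.$$

Since $\chi/r=(\ln f)'$, the first term of Eq. (17) equals $\ln f_0-g$. After integration by parts the second equals $-\int\chi\chi'\,dr=\frac12$. Hence

$$S=\ln f_0-g+\tfrac12.\tag{A.1}$$

Label the partial waves by their angular momentum $\nu$ at infinity:

$$\Delta=-\partial_r^2-\frac1r\partial_r+\frac{\nu^2}{r^2}+f^2,\qquad\tilde\Delta=-\partial_r^2-\frac1r\partial_r+\frac{(\nu+\chi)^2}{r^2}+B+f^2.$$

Let $\psi_\nu$ and $\tilde\psi_\nu$ be the solutions annihilated by $\Delta+p^2$ and $\tilde\Delta+p^2$ which behave at the origin as $r^{|\nu|}$ and $r^{|\nu+1|}$. Put

$$P_J(p)=\prod_{|\nu|\le J}\ \lim_{r\to\infty}\frac{\tilde\psi_\nu}{\psi_\nu}.$$

By the Gelfand–Yaglom theorem [17], $\partial\ln P_J/\partial p^2$ is the trace in Eq. (19) restricted to $|\nu|\le J$. Therefore

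$$G(p)=\lim_{J\to\infty}\ln\frac{p\,P_J(p)}{J}+c,\tag{A.2}$$

with $c$ determined by $G(\infty)=0$.

*The value at $p=0$.* If $\Delta\psi=0$ in the wave $\nu-1$, define

$$\tilde\psi=\frac1f\Big(\partial_r-\frac{\nu-1}{r}\Big)\psi.\qquad\text{Then}\qquad\Big(\partial_r+\frac{\nu+\chi}{r}\Big)\tilde\psi=f\psi.\tag{A.3}$$

Acting on the second relation with $\partial_r-(\nu-1+\chi)/r$ shows that $\tilde\Delta\tilde\psi=0$ in the wave $\nu$. This map preserves the coefficient of the growing exponential at infinity, and reverses the sign of a decaying one.

Write $\psi_\nu\to N_\nu I_\nu(r)$ and $\tilde\psi_\nu\to\tilde N_\nu I_\nu(r)$ at large $r$. For $\nu\ge1$, Eq. (A.3) near the origin shows that $\psi_{\nu-1}$ is mapped to $f_0\tilde\psi_\nu/(2\nu+2)$, and that $\psi_{-\nu-1}$ is mapped to $(2\nu+2)\tilde\psi_{-\nu}/f_0$. Thus

$$\tilde N_\nu=\frac{2\nu+2}{f_0}N_{\nu-1},\qquad\tilde N_{-\nu}=\frac{f_0}{2\nu+2}N_{-\nu-1}.$$

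For $\nu=0$ we use instead the decaying solution $\chi/r$ of the wave $-1$. It behaves as $1/r$ at the origin, and is mapped to $-B/f\simeq-1/(2f_0r)$. Comparing the Wronskians of the regular and decaying solutions at $0$ and $\infty$ gives $\tilde N_0=N_{-1}/2f_0$.

The product telescopes. Because $f^2-1$ has short range, $N_\nu=2^{|\nu|}|\nu|!\,[1+O(1/\nu)]$, and so

$$P_J(0)=\frac1{2f_0}\,\frac{N_{-J-1}}{N_J}=\frac J{f_0}\,\big[1+O(1/J)\big].\tag{A.4}$$

*The limit of large $p$, taken after $J\to\infty$.* The term $B$ in $\tilde\Delta$ is needed only to first order, since higher orders are $O(p^{-2})$. The sum of the radial Green functions at coincident points is, up to terms that vanish in the limit,

$$\sum_{|\nu|\le J}I_\nu(pr)K_\nu(pr)\to\ln\frac{2J}{pr}.$$

The contribution of $B$ to $\ln P_J$ is therefore

$$\int_0^\infty rB\,\ln\frac{2J}{pr}\,dr=\ln\frac{2J}{p}+\ln f_0,\tag{A.5}$$

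where we used $rB=-\chi'$ and integrated by parts.

Now omit $B$, and choose $r_0$ with $1/p\ll r_0\ll1$. For $r<r_0$ we may put $\chi=1$, with an error $O(r_0^2)$. Then $\tilde\psi_\nu=\psi_{\nu+1}$, and the product at $r_0$ is $\psi_{J+1}/\psi_{-J}\to r_0$.

For $r>r_0$ the WKB expansion applies. Its leading terms are

$$r\partial_r\ln\psi_\nu=\omega(\nu),\qquad r\partial_r\ln\tilde\psi_\nu=\omega(\nu+\chi),\qquad\omega(\nu)=\sqrt{\nu^2+r^2(p^2+f^2)}.$$

The function $\omega$ is smooth on the scale $pr\gg1$, so the shift of $\nu$ affects only the ends of the sum, where $\omega\simeq|\nu|$. This gives

$$\sum_{|\nu|\le J}\big[\omega(\nu+\chi)-\omega(\nu)\big]\to\chi^2.$$

The higher WKB terms decay at large $|\nu|$ and are insensitive to the shift. Those containing derivatives of $\chi$ are either odd in $\nu+\chi$ or sum to $O(p^{-2})$. The two regions together contribute

$$\ln r_0+\int_{r_0}^\infty\chi^2\,\frac{dr}{r}\ \to\ -\ln f_0-g.\tag{A.6}$$

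Adding (A.5) and (A.6) gives $\ln P_J\to\ln(2J/p)-g$, so that $c=g-\ln2$. With (A.2), (A.4) and (A.1),

$$G(p)\to\ln p+g-\ln2f_0=\ln p+\tfrac12-\ln2-S,$$

which is Eq. (21). The appearance of the classical functional in the determinant is what the anomaly formula for Quillen metrics [18] would lead one to expect; we have not used that formula.

## Appendix B: Bounds on $S$

For an upper bound, insert $f=\tanh(r/a)$ in Eq. (17). Then $f_0=1/a$ and $g=2\ln2-1$, and the last integral, with its factor $\frac12$, equals $\frac{a^2}2\big[\frac78\zeta(3)-\ln2\big]$. Minimizing over $a$,

$$S\le\tfrac32-2\ln2+\tfrac12\ln\Big[\tfrac78\zeta(3)-\ln2\Big]<-0.3989.\tag{B.1}$$

For a lower bound, let $h=\ln f^2$, so that $h'=2\chi/r$. Take any function $\chi_0$ falling from $1$ to $0$ for which $b=-2\chi_0'/r$ lies in $[0,1]$. We use

$$(1-\chi)^2\ge1-\chi_0^2-2\chi(1-\chi_0),\qquad e^h-1-(1-b)h\ge-b-(1-b)\ln(1-b).$$

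Integration by parts gives $-\int h'(1-\chi_0)\,dr=\frac12\int h\,b\,r\,dr$. Combining these,

$$S\ge\lim_{R\to\infty}\Big[\int_0^R(1-\chi_0^2)\frac{dr}{r}-\ln R\Big]-\frac12\int_0^\infty\big[b+(1-b)\ln(1-b)\big]\,r\,dr.$$

Choose $\chi_0=(1+r^2/12)^{-3}$, for which $b=(1+r^2/12)^{-4}$. The first term is $\frac12\big(\frac{137}{60}-\ln12\big)$. Expanding in powers of $b$, the term subtracted from it is

$$\sum_{j\ge2}\frac3{j(j-1)(4j-1)}=2\pi-12\ln2+\frac73.$$

Hence

$$S\ge12\ln2-2\pi-\tfrac12\ln12-\tfrac{143}{120}>-0.3996.\tag{B.2}$$

Equations (B.1) and (B.2) give the range of $\kappa$ stated in Eq. (25).
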